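\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mag}{\mathsf{Mag}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Lagr}{\mathsf{Lagr}}
\newcommand{\pLagr}{\mathsf{pLagr}}
\newcommand{\Alex}{\mathsf{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\newcommand{\sform}[2]{\langle #1,#2\rangle_{\mathrm{s}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ann}{Ann}

\title{An elementary construction of the Magnus functor\\
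on the category of three-dimensional cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be an integral domain with involution in which $2\neq0$, and let $G$
be a group of units that the involution inverts. Florens, Massuyeau and
Serrano de Rodrigo extended the Magnus representation to a monoidal functor
from $3$-dimensional cobordisms over $G$ to pointed Lagrangian relations over
$R$. We give a short proof of their theorem, in the same generality, which
uses no duality theorem and no intersection theory in dimension three. A
Heegaard splitting reduces the question to a compression body. The relation
attached to a compression body is spanned by the loops of a subsurface common
to its two ends, and such loops have the same crossings at both ends. We also
obtain the factorization formula for the Alexander functor by comparing two
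alternating forms of top degree.
\end{abstract}

\section{Introduction}

Let $F_g$ be a compact connected oriented surface of genus $g$ bounded by one
circle $\nu$, and let $\star\in\nu$. A mapping class that preserves a
character $\varphi$ of $H_1(F_g)$ acts on the twisted homology
$H_1^\varphi(F_g,\star)$. This action is the \emph{Magnus representation},
which Sakasai \cite{Sa} extended to homology cobordisms. A general cobordism
induces only a linear relation between the homologies of its two ends. In the
parallel setting of tangles and the Burau representation, Cimasoni and Turaev
\cite{CT} showed that such relations are Lagrangian and functorial. Florens,
Massuyeau and Serrano de Rodrigo \cite{FMS} did the same for the cobordisms
of Crane and Yetter \cite{CY}.

We work throughout under their hypotheses: $R$ is an integral domain with
$2\neq0$ and with a ring involution $t\mapsto\overline t$, and
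$G\subset R^\times$ is a subgroup on which $\overline t=t^{-1}$. Let $\Cob_G$
be the category of $3$-dimensional cobordisms carrying a character with
values in $G$, and let $\pLagr_R$ be the category of pointed Lagrangian
relations. Our aim is a simpler proof of the main result of \cite{FMS}
(Theorem I there, in the refined form given by their Theorem 4.1 and
Proposition 4.7).

\begin{thmI}[\cite{FMS}]
There is a strong monoidal functor $\Mag\colon\Cob_G\to\pLagr_R$ which sends
$(F_g,\varphi)$ to the module $H_1^\varphi(F_g,\star)$, with its twisted
intersection form and the element $\nu/2$, and which sends a cobordism
$(M,\varphi)$ to the closure of the kernel of
\[
\MM:=(-m_-)\oplus m_+\colon\
H_1^{\varphi_-}(F_{g_-},\star)\oplus H_1^{\varphi_+}(F_{g_+},\star)
\longrightarrow H_1^\varphi(M,\star),
\]
where $m_\pm\colon F_{g_\pm}\to M$ parametrize the two ends of $M$.
\end{thmI}

The difficult point is that this closure is Lagrangian. Following \cite{CT},
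the proof in \cite{FMS} applies Blanchfield duality to the equivariant
intersection forms of $M$ and $\partial M$. The outcome must then be carried
from the closed surface $\partial M$ to the based surfaces $F_{g_\pm}$. This
is done by comparing the forms in an explicit model of the maximal abelian
cover of $\partial M$. The comparison holds only on a submodule, so further
arguments are needed to show that the kernel, its closure and its annihilator
lie in that submodule \cite[Lemmas 4.2 and 4.4]{FMS}.

None of these steps occurs below. The gluing law for the kernels does not
involve any form, so we prove it first. It leaves only the case of a
compression body. The two ends of a compression body share a subsurface $S$,
and the kernel is spanned by the loops of $S$, each placed at both ends. The
kernel is then isotropic because the form is a sum over crossing points, and
it is large enough by the rank--nullity theorem. Apart from textbook
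homology, we quote two results: the identities of Turaev \cite{Tu78} that
enter the definition of the form, and the existence of Heegaard splittings.
From \cite{FMS} we take only definitions.

The second theorem of \cite{FMS} concerns the Alexander functor $\Alex$ of
\cite{FM}. It too has a short proof, which needs neither changes of
presentation nor a separate degenerate case. The precise statement is Theorem
\ref{th:alex}.

\begin{thmII}[\cite{FMS}]
Suppose that $G$ is free abelian of finite rank and $R=\ZZ[G]$. Once a
transversal $W$ is chosen, $\Mag(M,\varphi)$ is encoded by an operator
$\Mag_W(M,\varphi)$ between exterior algebras, and $\Alex(M,\varphi)$ is this
operator multiplied by the order of $H_1^\varphi(M,\star)/\MM(W)$.
\end{thmII}

Several of the ideas have precedents. Cutting a cobordism into compression
bodies, and checking that each gives a Lagrangian correspondence, is a known
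method for moduli spaces of flat connections: see Wehrheim and Woodward
\cite[Theorem 3.4.3]{WW} and, for surfaces with boundary, Cazassus \cite{Ca}.
Heegaard splittings appear in \cite[\S5.2]{FMS}, where they serve to compute
the functor after it has been constructed. The gluing law is the
Mayer--Vietoris argument of \cite{CT}; see also \cite{CC} for a formulation
by pushouts. Our proof of Theorem II views Lescop's Alexander function
\cite{Le} as a volume form, as in \cite[\S2.1]{FM}. An untwisted
factorization of the same kind for sutured manifolds is given in \cite{MR}.

Sections \ref{sec:cat} and \ref{sec:form} set up the categories and the
forms. Section \ref{sec:mag} proves Theorem I, the main step being Lemma
\ref{lem:body}. Section \ref{sec:alex} proves Theorem II.

\medskip
\noindent\textbf{Conventions.}
We write $Q$ for the fraction field of $R$, and $A_Q:=Q\otimes_RA$ for an
$R$-module $A$. Let $X$ be a connected pointed CW-complex with a character
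$\varphi\colon H_1(X)\to G$. Then $H_1^\varphi(X,\star)$ is the homology with
coefficients in $R$ twisted by $\varphi$, and
\[
V(X):=H_1^\varphi(X,\star)_Q .
\]
Both are generated by the classes $[a]$ of based loops, which satisfy
$[ab]=[a]+\varphi(a)[b]$. The connecting homomorphism is given by
$\partial_*[a]=\varphi(a)-1$. A map and the homomorphisms it induces are
denoted by the same letter. The following standard facts hold over $R$, and
hence over $Q$.
\begin{itemize}
\item[(H1)] For a wedge of circles, the classes of the circles are a basis.
Attaching a $2$-cell along a based loop $c$ with $\varphi(c)=1$ divides the
module by the span of $[c]$.
\item[(H2)] Let $X=X'\cup X''$, where $X'$, $X''$ and $Y=X'\cap X''$ are
connected subcomplexes containing $\star$. The sum map
$H_1^\varphi(X',\star)\oplus H_1^\varphi(X'',\star)\to H_1^\varphi(X,\star)$
is onto, and its kernel is the image of $H_1^\varphi(Y,\star)$ under
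$y\mapsto(y,-y)$. This is the Mayer--Vietoris sequence, since
$H_0^\varphi(Y,\star)=0$.
\end{itemize}

\section{Cobordisms and Lagrangian relations}\label{sec:cat}

We describe the source and the target of the functor. Their tensor products
are postponed to Section \ref{sec:mon}.

\subsection{The category $\Cob_G$}

Fix the surfaces $F_g$, $g\geq0$, and identify their boundaries with
$(S^1,\star)$. A \emph{cobordism} $M\colon g_-\to g_+$ is a compact connected
oriented $3$-manifold with an orientation-preserving homeomorphism
\[
m\colon(-F_{g_-})\cup\big(S^1\times[-1,1]\big)\cup F_{g_+}
\longrightarrow\partial M ,
\]
taken up to homeomorphisms that respect $m$. The restrictions of $m$ to
$F_{g_\pm}$ are denoted by $m_\pm$. For homological purposes we collapse the
segment $m(\star\times[-1,1])$ to a base point $\star$.

An object of $\Cob_G$ is a pair $(g,\varphi)$ with
$\varphi\colon H_1(F_g)\to G$ a homomorphism. A morphism
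$(g_-,\varphi_-)\to(g_+,\varphi_+)$ is a cobordism $M$ with a homomorphism
$\varphi\colon H_1(M)\to G$ such that $\varphi m_\pm=\varphi_\pm$. The
composite $N\circ M$ glues the top of $M$ to the bottom of $N$, and the
identities are the cylinders. We often omit $\varphi$ from the notation.

A \emph{compression body} $C\colon k\to g$ is obtained from
$F_k\times[-1,1]$ by attaching $k-g\geq0$ handles of index $2$ along disjoint
simple closed curves in the interior of $F_k\times\{1\}$, the union of the
curves having connected complement. The parametrization of the top is
arbitrary. Seen from the top, $C$ is $F_g\times[-1,1]$ with $k-g$ handles of
index $1$. Hence it is homotopy equivalent to a wedge of $2g+(k-g)$ circles,
and for every character
\begin{equation}\label{eq:dim}
\dim V(C)=k+g .
\end{equation}
Let $\overline C\colon g\to k$ be $C$ with its orientation reversed and its
ends exchanged. Every cobordism $M\colon g_-\to g_+$ has a \emph{Heegaard
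splitting}
\begin{equation}\label{eq:heegaard}
M=C_+\circ\overline{C_-},\qquad
C_\pm\colon k\to g_\pm\ \text{ compression bodies};
\end{equation}
see \cite[Theorem 5]{Ke}. One takes a handle decomposition relative to the
bottom, with no handles of index $0$ or $3$, and cuts between the handles of
index $1$ and those of index $2$. A character of $M$ restricts to the two
pieces, so \eqref{eq:heegaard} is also a factorization in $\Cob_G$.

\subsection{The categories $\Lagr_R$ and $\pLagr_R$}\label{sec:lagr}

A \emph{skew-Hermitian module} is a finitely generated $R$-module $H$ with a
form $\rho\colon H\times H\to R$ which is linear in the first variable,
satisfies $\rho(x,y)=-\overline{\rho(y,x)}$, and is non-degenerate:
$\rho(x,\cdot)=0$ implies $x=0$. Then $H$ embeds in $H_Q$, and $\rho$ extends
to a non-degenerate form on $H_Q$. The \emph{closure} and the
\emph{annihilator} of a submodule $A$ are
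\[
\cl(A)=A_Q\cap H,\qquad \Ann(A)=(A_Q)^\perp\cap H ,
\]
and $A$ is \emph{Lagrangian} if $A=\Ann(A)$. Thus $L\mapsto L\cap H$ is a
bijection from the subspaces $L\subset H_Q$ with $L=L^\perp$ onto the
Lagrangian submodules, with inverse $A\mapsto A_Q$.

The objects of $\Lagr_R$ are the skew-Hermitian modules. A morphism
$H_1\to H_2$ is a Lagrangian submodule of
$(H_1\oplus H_2,(-\rho_1)\oplus\rho_2)$. The identities are the diagonals,
and the composite of $A$ and $A'$ is $\cl(A'A)$, where
\[
A'A:=\{(x,z):\ (x,y)\in A\text{ and }(y,z)\in A'\text{ for some }y\}.
\]
Clearing denominators gives $(A'A)_Q=A'_QA_Q$. \emph{We may therefore regard
a morphism as a Lagrangian subspace over $Q$, and composition as the ordinary
product of relations.} The following classical lemma is what makes $\Lagr_R$
a category; see \cite[\S IV.3]{Tu94} and \cite[\S2]{CT}.

\begin{lemma}\label{lem:comp}
Let $V_i=(H_i)_Q$. If $L\subset V_1\oplus V_2$ and $L'\subset V_2\oplus V_3$
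are Lagrangian, then so is $L'L$.
\end{lemma}

\begin{proof}
Give $V_1\oplus V_2\oplus V_2\oplus V_3$ the form
$(-\rho_1)\oplus\rho_2\oplus(-\rho_2)\oplus\rho_3$. Put $P=L\oplus L'$ and
$D=\{(0,y,y,0)\}$, so that $P^\perp=P$ and $D^\perp=\{(x,y,y,z)\}$. A pair
$(x,z)$ is orthogonal to $L'L$ if and only if $(x,0,0,z)$ lies in
$(P\cap D^\perp)^\perp=P+D$. This last condition says that $(x,z)\in L'L$.
\end{proof}

An object of $\pLagr_R$ is a skew-Hermitian module with an element $s\in H_Q$
such that $\rho(s,s)=0$ and $\rho(H,s)\subset R$. A morphism
$(H_1,\rho_1,s_1)\to(H_2,\rho_2,s_2)$ is a morphism of $\Lagr_R$ which, as a
subspace over $Q$, contains $(s_1,s_2)$.

\section{The twisted intersection form}\label{sec:form}

Fix an object $(g,\varphi)$ and set $H=H_1^\varphi(F_g,\star)$, a free module
of rank $2g$. We also write $\nu$ for the class in $H$ of the oriented
boundary loop. This loop is null-homologous, so $\partial_*\nu=0$.

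\subsection{Turaev's pairing}

Let $J\subset\partial F_g$ be a short arc around $\star$, running from $l$ to
$r$ in the positive direction. Loops based at $l$ or at $r$ are moved to
$\star$ along $J$. For loops $\alpha$ at $l$ and $\beta$ at $r$ in general
position, set
\begin{equation}\label{eq:pairing}
\form{[\alpha]}{[\beta]}:=\sum_{p\in\alpha\cap\beta}
\varepsilon_p\,\varphi(\gamma_p).
\end{equation}
Here $\varepsilon_p$ is the sign of the crossing of $\alpha$ with $\beta$.
The closed curve $\gamma_p$ follows $\alpha$ from $l$ to $p$, runs backwards
along $\beta$ to $r$, and returns to $l$ along $J$. By Turaev
\cite[(3)--(5) and Theorem I(i)]{Tu78}, formula \eqref{eq:pairing} defines a
sesquilinear pairing $H\times H\to R$, and
\begin{equation}\label{eq:turaev}
\form xy+\overline{\form yx}=\partial_*(x)\,\overline{\partial_*(y)},
\qquad \form x\nu=\partial_*(x).
\end{equation}
(Turaev works in the group ring of $\pi=\pi_1(F_g,\star)$. One applies
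$\varphi$ and identifies $H$ with $R\otimes_{\ZZ[\pi]}I$ by
$[a]=1\otimes(a-1)$, where $I$ is the augmentation ideal.) The \emph{twisted
intersection form} of \cite{FMS} is
\begin{equation}\label{eq:sform}
\sform xy:=2\form xy-\partial_*(x)\,\overline{\partial_*(y)}
=\form xy-\overline{\form yx}.
\end{equation}

These forms are \emph{local} in the following sense. If two loops lie in a
subsurface $S\supset J$, then so do all the points $p$ and all the curves
$\gamma_p$. The pairing of the two loops is thus determined by the oriented
surface $S$, the arc $J$ and the restriction of $\varphi$ to $S$.

\subsection{Non-degeneracy}

\begin{lemma}\label{lem:object}
The triple $(H,\sform\cdot\cdot,\nu/2)$ is an object of $\pLagr_R$, and
$\sform{\cdot}{\nu/2}=\partial_*$.
\end{lemma}

\begin{proof}
The identity follows from \eqref{eq:turaev}, \eqref{eq:sform} and
$\partial_*\nu=0$, and it gives both conditions on $\nu/2$. The form is
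skew-Hermitian by \eqref{eq:sform}. Suppose that $\sform x\cdot=0$. Pairing
with $\nu$ gives $\partial_*x=0$, and therefore $\form x\cdot=0$.

View $F_g$ as a disk with $2g$ bands attached away from $J$. Let $\alpha_i$
be a loop at $l$ which runs once along the $i$-th band, otherwise stays in
the disk, and meets $\partial F_g$ only at $l$. The $[\alpha_i]$ form a basis
of $H$. Let $\beta_j$ be the cocore of the $j$-th band, with both ends joined
to $r$ along the connected set $\partial F_g\setminus\{l\}$. Then $\alpha_i$
crosses $\beta_j$ once if $i=j$, and misses it otherwise. The matrix
$\big(\form{[\alpha_i]}{[\beta_j]}\big)$ is thus diagonal, with diagonal
entries in $\pm G$. Hence $x=0$.
\end{proof}

\section{The Magnus functor}\label{sec:mag}

\subsection{The functor $\Mag$}

\begin{theorem}\label{th:mag}
The assignments
\[
\Mag(g,\varphi):=\big(H_1^\varphi(F_g,\star),\sform\cdot\cdot,\nu/2\big),
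\qquad \Mag(M,\varphi):=\cl(\ker\MM)
\]
define a functor $\Cob_G\to\pLagr_R$.
\end{theorem}

Since $Q$ is flat over $R$, the subspace that corresponds to $\cl(\ker\MM)$
is
\[
L(M):=\big\{(x,y)\in V(F_{g_-})\oplus V(F_{g_+}):\
m_-x=m_+y\ \text{ in }V(M)\big\}.
\]
By Section \ref{sec:lagr}, it is enough to work with $L(M)$.

\subsection{Proof of Theorem \ref{th:mag}}

The theorem rests on two lemmas.

\begin{lemma}\label{lem:glue}
For composable morphisms of $\Cob_G$, we have $L(N\circ M)=L(N)\,L(M)$.
\end{lemma}

\begin{lemma}\label{lem:body}
If $C\colon k\to g$ is a compression body with any character, then $L(C)$ is
Lagrangian.
\end{lemma}

Assume them for a moment. A Heegaard splitting \eqref{eq:heegaard} gives
$L(M)=L(C_+)\,L(\overline{C_-})$. The relation $L(\overline{C_-})$ is
$L(C_-)$ with the two summands exchanged, an operation that only changes the
sign of the form. So both factors are Lagrangian, and $L(M)$ is Lagrangian by
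Lemma \ref{lem:comp}. It contains $(\nu/2,\nu/2)$, because the annulus
$m(S^1\times[-1,1])$ is a based homotopy between the two boundary loops. For
a cylinder, $m_-$ and $m_+$ induce the same isomorphism, so $L$ is the
diagonal. Together with Lemmas \ref{lem:object} and \ref{lem:glue}, this
proves the theorem.

\begin{proof}[Proof of Lemma \ref{lem:glue}]
A pair $(x,z)$ belongs to $L(N\circ M)$ exactly when $(m_-x,-n_+z)$ is killed
by the sum map $V(M)\oplus V(N)\to V(N\circ M)$. By (H2), this means that
$(m_-x,-n_+z)=(m_+y,-n_-y)$ for some class $y$ of the middle surface, that
is, $(x,y)\in L(M)$ and $(y,z)\in L(N)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:body}]
Let $S\subset F_k$ be the complement of the open annuli along which the
handles are attached. It is connected, and the top of $C$ is $S\times\{1\}$
with its new boundary circles capped by disks. We thus have
orientation-preserving embeddings
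\[
F_k\xleftarrow{\ i_-\ }S\xrightarrow{\ i_+\ }F_g ,
\]
both equal to the identity on $S^1$. The product $S\times[-1,1]\subset C$ is
a based homotopy from $m_-i_-$ to $m_+i_+$. Hence $i_-$ and $i_+$ induce the
same character on $S$, and
\[
K:=\{(i_-u,i_+u):\ u\in V(S)\}\ \subset\ L(C).
\]

\emph{The subspace $K$ is isotropic.} By locality,
$\sform{i_-u}{i_-v}=\sform{i_+u}{i_+v}$ when $u$ and $v$ are classes of loops
in $S$, and such classes span $V(S)$.

\emph{It is all of $L(C)$.} For the $j$-th annulus, choose a based loop $c_j$
in $S$ that is freely homotopic in $S$ to one of the two boundary circles of
the annulus. By (H1), the classes $i_-[c_j]$ span $\ker m_-$, we have
$i_+[c_j]=0$, and $i_+\colon V(S)\to V(F_g)$ is onto. The first two facts
give $\ker m_-\oplus0\subset K$. Now let $(x,y)\in L(C)$, and write $y=i_+u$.
Then $x-i_-u\in\ker m_-$, so
\[
(x,y)=(i_-u,i_+u)+(x-i_-u,0)\in K .
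\]

\emph{It has at least half the dimension.} The space $L(C)$ is the kernel of
a linear map from a space of dimension $2(k+g)$ to $V(C)$. By \eqref{eq:dim},
$\dim L(C)\geq k+g\geq\dim L(C)^\perp$. The inclusion
$L(C)\subset L(C)^\perp$ is therefore an equality.
\end{proof}

\subsection{Monoidality}\label{sec:mon}

The tensor product $\boxtimes$ of $\Cob_G$ is the boundary-connected sum,
with the sum of the characters. The surface $F_{g+h}$ is the union of $F_g$
and $F_h$ along a proper arc starting at $\star$, with $l\in F_g$ and
$r\in F_h$. The cobordism $M\boxtimes N$ is the union of $M$ and $N$ along
the product of this arc with $[-1,1]$.

For an object $(H,\rho,s)$ of $\pLagr_R$, put $d:=\rho(\cdot,s)$, so that
$d(s)=0$. The tensor product of two objects, as defined in \cite{FMS}, is
$(H\oplus H',\sigma,s+s')$, where
\begin{equation}\label{eq:tensor}
\sigma(x+x',y+y')=\rho(x,y)+\rho'(x',y')
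-d(x)\,\overline{d'(y')}+d'(x')\,\overline{d(y)} .
\end{equation}
The tensor product of morphisms is their direct sum, and the unit is the zero
module.

Let us check that this is a monoidal structure. We have $\sigma(x+x',s)=d(x)$
and $\sigma(x+x',s')=d'(x')$. So an element of the radical of $\sigma$ has
$d(x)=d'(x')=0$, and then $x=0$ and $x'=0$. The same identities show that
$\sigma(\cdot,s+s')=d+d'$, so $s+s'$ satisfies the two required conditions.
They also show that both bracketings of a triple product carry the form
\[
\sum_i\rho_i(x_i,y_i)+\sum_{i<j}
\Big(d_j(x_j)\,\overline{d_i(y_i)}-d_i(x_i)\,\overline{d_j(y_j)}\Big).
\]
Finally, an element $(x_1,x_2)$ of a morphism is orthogonal to $(s_1,s_2)$,
which means that $d_1(x_1)=d_2(x_2)$. By \eqref{eq:tensor}, a direct sum of
two morphisms is then isotropic. It has half the dimension and contains the
distinguished pair, so it is a morphism. Direct sums commute with products of
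relations, and the associativity and unit constraints are those of the direct
sum.

\begin{proposition}\label{prop:mon}
The functor $\Mag$ is strong monoidal.
\end{proposition}

\begin{proof}
By (H2), the inclusions induce an isomorphism
\[
T\colon H_1^\varphi(F_g,\star)\oplus H_1^\psi(F_h,\star)
\longrightarrow H_1^{\varphi\oplus\psi}(F_{g+h},\star).
\]
The boundary loop of $F_{g+h}$ is a product of the two boundary loops, on
which the character is trivial. So $T$ preserves the distinguished elements.
It preserves the form on each summand, by locality applied to that summand
thickened slightly so as to contain $J$. A loop of $F_g$ at $l$ and a loop of
$F_h$ at $r$ can be made disjoint. Hence, for $x$ in the first summand and
$y'$ in the second,
\[
\form{Tx}{Ty'}=0,\qquad
\sform{Tx}{Ty'}=-\partial_*(x)\,\overline{\partial_*(y')} .
\]
This agrees with \eqref{eq:tensor}, since $d=\partial_*$ by Lemma
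\ref{lem:object}. The other mixed term follows by skew-symmetry. Thus the
graph of $T$ is an isomorphism in $\pLagr_R$.

By (H2) again, $V(M\boxtimes N)=V(M)\oplus V(N)$. So $T$ identifies
$L(M)\oplus L(N)$ with $L(M\boxtimes N)$, which is the naturality of $T$. The
disk $F_0$ is sent to the zero module, and the coherence diagrams commute
because all their maps are induced by inclusions.
\end{proof}

Theorem \ref{th:mag} and Proposition \ref{prop:mon} together are Theorem I.

\section{Factorization of the Alexander functor}\label{sec:alex}

From now on, $G$ is free abelian of finite rank and $R=\ZZ[G]$. Fix a
morphism $(M,\varphi)$, and put
\[
n:=g_-+g_+,\quad H:=H_1^\varphi(M,\star),\quad
H_\pm:=H_1^{\varphi_\pm}(F_{g_\pm},\star),\quad V_\pm:=(H_\pm)_Q .
\]
The \emph{order} $\ord(A)\in R/\!\pm G$ of a module presented with $q$
generators is the greatest common divisor of the $q\times q$ minors of the
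presentation matrix. For a square matrix it is the determinant.

\subsection{The operators $\Alex$ and $\Mag_W$}

Choose an isomorphism $\omega\colon\Lambda^{2g_+}H_+\to R$ and extend it over
$Q$. An alternating $n$-form $f$ on $V_-\oplus V_+$ gives a linear map
$f^\sharp\colon\Lambda V_-\to\Lambda V_+$ of degree $g_+-g_-$, defined by
\begin{equation}\label{eq:sharp}
\omega\big(f^\sharp(x_1\wedge\dots\wedge x_j)\wedge
y_1\wedge\dots\wedge y_{n-j}\big)
=f(-x_1,\dots,-x_j,y_1,\dots,y_{n-j})
\end{equation}
for $x_i\in V_-$ and $y_i\in V_+$. The assignment $f\mapsto f^\sharp$ is
linear and injective.

By \eqref{eq:heegaard} and (H1), the module $H$ has a presentation with $e+n$
generators and $e$ relations $\theta_1,\dots,\theta_e\in R^{e+n}$, for some
$e$. For any such presentation, Lescop's \emph{Alexander function} \cite{Le}
is the alternating form
\[
\mathcal A(u_1,\dots,u_n):=
\det(\theta_1,\dots,\theta_e,\tilde u_1,\dots,\tilde u_n),
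\]
where $\tilde u_i\in R^{e+n}$ is any lift of $u_i\in H$. Extend $\mathcal A$
to $V(M)$, and let $\MM^*\mathcal A$ be its pull-back to $V_-\oplus V_+$.
Since $\MM(-x)=m_-x$ for $x\in V_-$, the definition of the Alexander functor
in \cite[\S2.2]{FM} reads
\[
\Alex(M,\varphi)=(\MM^*\mathcal A)^\sharp\big|_{\Lambda H_-}.
\]

By Theorem \ref{th:mag}, the quotient $(V_-\oplus V_+)/L(M)$ has dimension
$n$. A \emph{transversal} is a free submodule $W\subset H_-\oplus H_+$ of
rank $n$ whose image spans this quotient. Choose a basis $w_1,\dots,w_n$ of
$W$. Let $D_W$ be the pull-back to $V_-\oplus V_+$ of the determinant of the
quotient in the basis given by the $w_i$, and set
\[
\Mag_W(M,\varphi):=(D_W)^\sharp .
\]
Both operators are considered up to a factor in $\pm G$.

\subsection{The factorization formula}

\begin{theorem}\label{th:alex}
For every transversal $W$,
\[
\Alex(M,\varphi)=\ord\big(H/\MM(W)\big)\cdot
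\Mag_W(M,\varphi)\big|_{\Lambda H_-}.
\]
Moreover, two morphisms with the same source and target have the same image
under $\Mag$ if and only if their operators $\Mag_W$ and $\Mag_{W'}$ agree
for some transversals $W$ and $W'$.
\end{theorem}

\begin{proof}
The form $\MM^*\mathcal A$ vanishes whenever one of its arguments lies in
$L(M)$. Like $D_W$, it therefore comes from an alternating form of top degree
on $(V_-\oplus V_+)/L(M)$. Evaluating both on $w_1,\dots,w_n$ gives
\[
\MM^*\mathcal A=\mathcal A(\MM w_1,\dots,\MM w_n)\cdot D_W .
\]
The scalar is the determinant of a square presentation matrix of $H/\MM(W)$,
so it is the order of that module. Applying $\sharp$ yields the formula.

The form $D_W$ depends only on $L(M)$ and $W$, up to $\pm G$. Conversely,
$L(M)$ is the set of vectors $z$ with $D_W(z,\cdot,\dots,\cdot)=0$. As
$\sharp$ is injective, the last assertion follows.
\end{proof}

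\begin{remark}
The definition of $\Mag_W$ printed in \cite[\S6.4]{FMS} does not have the
minus signs of \eqref{eq:sharp}, and so differs from ours by $(-1)^j$ in
degree $j$. The signs are needed for the formula to hold. Without them, the
cylinder with $W=H_+$ would act on $\Lambda^j$ by $(-1)^j$, whereas $\Alex$
is the identity. Our convention is the one that gives the values stated in
\cite[Remark 6.4]{FMS}.
\end{remark}

\end{document}
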